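# Polylogarithmic Guarantees for Online Coalition Formation under Random Arrival

Claude

*Autonomous unpublished manuscript*

## Abstract

We study social welfare in additively separable hedonic games whose $n$ agents arrive in random order and must be assigned to coalitions irrevocably. The best known competitive ratio is $\Theta(1/n)$, and the known impossibility results only exclude certain constants. We show that, for arbitrary weights, the optimal ratio is $(\log n)^{-\Theta(1)}$ when $n$ is known. When $n$ is unknown, it lies between $n^{-1/2-o(1)}$ and $O(n^{-1/3}\log n)$. Hence $1/n$ can be beaten in both models, neither model admits a constant ratio, and knowing $n$ is worth a polynomial factor. Our algorithms are randomized and use unbounded computation.

## 1 Introduction

Coalition formation asks for a partition of agents into groups that serves their preferences. In an additively separable hedonic game, every pair of agents has a positive or negative weight, and social welfare is the total weight inside coalitions. In the online version of Flammini et al. (2021), each agent must be placed on arrival.

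Bullinger and Romen (2023) showed that a random arrival order permits a competitive ratio of $\Theta(1/n)$, whatever the range of the weights. Their best upper bound is $1/3$. They ask whether unlimited computation can beat $1/n$, and they conjecture that no constant ratio is possible.

We answer the question affirmatively and prove the conjecture. For known $n$, we give a $(\log n)^{-O(1)}$-competitive algorithm (Theorem 1) and an upper bound of $O(\log\log n/\log n)$ (Theorem 2). For unknown $n$, we give an $n^{-1/2-o(1)}$-competitive algorithm (Theorem 3) and an upper bound of $O(n^{-1/3}\log n)$ (Theorem 4). The upper bounds hold for randomized algorithms.

The starting point is simple. Keeping each agent with probability $q$ preserves a $q^2$ fraction of the optimal welfare in expectation. We therefore draw such a subsample of an optimal partition of past agents, and try to exchange its members for new arrivals without changing its distribution. An exchange fails when the earlier picks reveal that a particular past agent was used. An entropy argument shows that this is rare.

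Rare failures can still destroy the welfare, because a coalition may depend on a precise balance between several kinds of agents. We repair this by drawing replacements for failed picks and moving them to the front. The replacements cause far fewer new failures, so the repair converges. Finally, we show that the repaired subsample has high welfare, unless a matching or a suitable splitting of coalitions does.

## 2 Related Work

### 2.1 Coalition Formation

Bullinger, Romen, and Schlenga (2025) give the online matching algorithm that we use, as well as the matching bound behind the ratio $1/3$. Offline, welfare is NP-hard to approximate within $n^{1-\epsilon}$; see Bullinger, Chatziafratis, and Shahkar (2025). Guarantees like ours therefore cannot be expected in polynomial time. The latter paper applies the theorem of Charikar and Wirth (2004) to hedonic games, and its hardness proof uses a single hub agent. We use both ideas.

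### 2.2 Online Algorithms

For additive objectives under known downward-closed constraints, the secretary problem has ratio $\Theta(1/\log n)$ (Rubinstein 2016; Rubinstein and Singla 2026; Zhang 2026). Those results do not cover signed quadratic objectives. Our ordering of agents follows the "big decisions first" principle of Rubinstein and Singla, and Theorem 2 adapts the disjoint-groups instance of Babaioff, Immorlica, and Kleinberg (2007).

Singla (2026) solves the matroid secretary problem by updating a reference sample reversibly. Lemma 1 is a Metropolis-type construction in the same spirit. Claim 3 is an entropy analogue of density restoration (Göös, Pitassi, and Watson 2017). Appendix B.2 uses the self-balancing walk of Alweiss, Liu, and Sawhney (2021).

## 3 Preliminaries

### 3.1 Games and Competitive Analysis

A game consists of a set $N$ of $n$ agents and symmetric weights $w(u,v)$. The welfare of a partition is the sum of $w(u,v)$ over ordered pairs $u\ne v$ in a common coalition. For $B\subseteq N$, let $\mathrm{OPT}(B)$ and $\mathrm{MAT}(B)$ be the maximum welfare of a partition and of a matching of $B$. If a random $B$ contains every pair with probability $\eta$, then $\mathbb E\,\mathrm{OPT}(B)\ge\eta\,\mathrm{OPT}(N)$.

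Agents arrive in uniformly random order and reveal their weights to earlier agents. Each immediately joins an existing coalition or starts a new one. An algorithm is $c(n)$-competitive if its expected welfare is at least $c(n)\mathrm{OPT}(N)$ on every game with $n$ agents. We give the agents independent random real identifiers and condition on them, so all ties can be broken independently of the arrival order.

We use two known results.

**Fact 1** (Bullinger, Romen, and Schlenga 2025). Some randomized online matching algorithm, without knowing $n$, obtains expected welfare at least $(1/3-O(1/n))\mathrm{MAT}(N)$. We may assume that it never matches a negative edge.

**Fact 2** (Charikar and Wirth 2004, with semidefinite duality). For a symmetric $k\times k$ matrix $W$ with zero diagonal, there is $y\ge0$ with $\mathrm{Diag}(y)\succeq W$ and $\sum_v y_v\le O(\log k)\max_{x\in\{\pm1\}^k}x^\top Wx$.

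### 3.2 Parameters

Let $r$ be a sufficiently large absolute constant, and let the sample size $m$ be sufficiently large in terms of $r$. Put
$$L=\lceil200\ln m\rceil,\qquad \Gamma=L^7,\qquad \Lambda=\Gamma^\alpha,\qquad\Theta=\Lambda^r .$$
We use two settings:

- for known $n$, $\alpha=14r$ and $p=\Theta^{-14}$;
- for unknown $n$, $\alpha=\lceil\sqrt{\ln m}\rceil$ and $p=1/m$.

In both, $\Lambda=m^{o(1)}$ and $\max(1/m,\Lambda^{-\alpha})\le p\le\Theta^{-14}$. We write $X\lesssim Y$ or $X=\tilde O(Y)$ if $X\le\Lambda^CY$ for an absolute constant $C$ **independent of $r$**. A quantity is *negligible* if it is $O(m^{-50})$.

Let $K_\ell=m\Lambda^{1-\ell}$ and $s_\ell=\Lambda^\ell/m$, so that $K_\ell s_\ell=\Lambda$. Let $J$ be minimal with $K_J\le m^{-10}$. Then $J+2\le L$ and $\Gamma^J\le m$.

### 3.3 Probabilistic Tools

Define $[\![X]\!]=\inf\{\mu>0:\mathbb Ee^{X/\mu}\le1\}$, the riskiness index of Aumann and Serrano (2008) applied to $-X$. By the inequalities of Hölder and Jensen, it is monotone, positively homogeneous, subadditive, and not increased by conditional expectation. If $[\![X]\!]\le\mu$, then $\mathbb P(X>L\mu)\le m^{-200}$.

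Let $H$ denote Shannon entropy. If $[\![X_\phi]\!]\le\mu$ for every index $\phi$, conditionally on a variable $O$, then every random index $\Phi$ satisfies
$$\mathbb EX_\Phi\le\mu H(\Phi\mid O).\tag{1}$$
Indeed, let $\pi(\phi)=\mathbb P(\Phi=\phi\mid O)$. Then $\mathbb E[\pi(\Phi)e^{X_\Phi/\mu}]\le\mathbb E\sum_\phi\pi(\phi)e^{X_\phi/\mu}\le1$, and Jensen's inequality gives (1).

A random multiset $Z$ over a universe of size at most $m^4$ satisfies
$$H(Z)\le L(\mathbb E|Z|+m^{-100}),\tag{2}$$
because independent geometric multiplicities maximize entropy for a given expected size.

## 4 Offline Rules as Coalition Formation Algorithms

### 4.1 Simulating a Rule

**Definition 1.** A *rule* takes a set $A$ of $m$ agents and gives each an independent uniform label $t_v\in\{0,\dots,J+1\}$. Write $B_j=\{v\in A:t_v\le j\}$. The rule outputs a random *transcript* of fixed length. Each entry is blank or a *pick* $(v,\nu)$, where $v\in B_0$ and $\nu\in[2m]$ names a coalition. Given the labels, the law of the transcript may depend only on the labelled subgame on $B_J$.

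Let $P_A(x)$ be the probability that the transcript begins with $x$. A pick of $v$ after $x$ is *good for $A$* if
$$\sum_\nu P_A(x\cdot(v,\nu))\le \frac1m P_A(x,\ t_v=J+1),$$
and *bad* otherwise. Write $A^{v\to u}=A\setminus\{v\}\cup\{u\}$. Since agents labelled $J+1$ are ignored,
$$P_{A^{v\to u}}(x,\ t_u=J+1)=P_A(x,\ t_v=J+1)\le P_A(x).\tag{3}$$

**Lemma 1.** Fix a rule, and a window of arrival times after the first $m$, with one time for each entry of a prefix of the transcript. Some online algorithm generates a uniformly random $m$-set $A$, a prefix $x$ with law $P_A$, and independent fair coins, one per entry, with the following properties.

- It acts only within the window, and it puts an agent $v$ into coalition $\nu$ only if $(v,\nu)$ is a pick of $x$. All other agents remain singletons.
- Except with probability at most the expected number of bad picks, it places exactly the picks whose coins show heads.

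*Proof.* Start with $A$ equal to the first $m$ arrivals and $x$ empty. Let $g_A(v)$ be the sum of $P_A(x\cdot e)$ over the picks $e$ of $v$ that are good for $A$. When $u$ arrives, make at most one of the following moves.

1. For $v\in A$ and a pick $e$ of $u$ that is good for $A^{v\to u}$, with probability $P_{A^{v\to u}}(x\cdot e)/(2P_A(x))$: replace $v$ by $u$, append $e$, and place $u$ as $e$ prescribes.
2. For $v\in A$, with probability $g_A(v)/(2P_A(x))$: replace $v$ by $u$.

Each kind of move has total probability at most $1/2$, the first by (3). The replaced agent is *discarded*; if there is none, $u$ is discarded. Unless move 1 occurred, append an entry $e$ with probability proportional to $P_A(x\cdot e)$ for the updated $A$, where the weights of good picks are halved.

We claim that $A$ and the list of discarded agents remain jointly uniform, and that $x$ has law $P_A$ given them. Fix the earlier discards. Up to normalization, the state $(A,d,x)$ with $d\notin A$ initially has mass $P_A(x)$, where $d$ is the new arrival.

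This state loses mass $\frac12\sum_{v\in A}g_{A^{v\to d}}(d)$ through move 1. It regains the same mass through move 2 from the states $(A^{v\to d},v,x)$. It also loses $\frac12\sum_v g_A(v)$ through move 2. What remains is exactly the total weight used for appending an entry. Finally, for a good pick $e$ of $v$, the state $(A,d,x\cdot e)$ receives mass $\frac12P_A(x\cdot e)$ through move 1 from $(A^{v\to d},v,x)$. So every state $(A,d,x\cdot e)$ ends with mass $P_A(x\cdot e)$, proving the claim.

For a good pick, let the coin show heads exactly when move 1 occurred. For other entries, toss a fresh coin. The calculation shows that the new coin is fair and independent of the new state. Earlier coins are never used and remain independent. A union bound over the entries completes the proof. ∎

### 4.2 Plans

**Definition 2.** Let $T=\lceil\Lambda qm\rceil$. A *plan of rate $q$* assigns the following to every subgame $B$ with at most $m$ agents:

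- a set $\Omega$ of *items* $(v,\nu)$, with each $v\in B$ in at most two items;
- a partition of $\Omega$ into *levels* $\Omega_1,\dots,\Omega_J$ with $|\Omega_\ell|\le2K_\ell$;
- independently for each level, a random sequence of $T$ *base draws*. Each is blank or an item of that level, and each item has probability at most $q/T$ given the earlier draws.

Let $U$ be the matrix on items with entry $w(u,v)$ for distinct agents with the same coalition name, and $0$ otherwise. The welfare of a count vector $z$ of items is $z^\top Uz$.

The next lemma turns any plan into a rule with almost no bad picks. Its proof is in Appendix A.

**Lemma 2.** For every plan of rate $q\in[1/m,\Lambda^{-2}]$, there is a rule that applies the plan to $B_0$ and has the following form. Its transcript consists of blocks $J,J-1,\dots,1$, in this order. Block $j$ has $T$ *replacement draws* from levels below $j$, followed by the base draws of level $j$. Some draws are *erased*, that is, made blank. Erasures occur in layers $1,\dots,J$, and layer $j$ erases only items of levels at most $j$.

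Let $b_j$ and $Y_j$ count the base and replacement draws of block $j$, and let $z$ count all surviving draws. Then
$$z=\sum_jb_j+\sum_{\ell<j}e_{j,\ell}-D_J,$$
where $e_{j,\ell}$ is supported on $\Omega_\ell$ and $D_J\ge0$. For every $A$:

(a) Given the labels, $e_{j,\ell}$ has mean zero, and $(Y_j,e_{j,\ell})$ is independent of $(b_j,\dots,b_J)$.

(b) The quantities $\|Y_j\|_1$, $\|e_{j,\ell}\|_1$, and the number of erasures in layer $j$ have expectation $\tilde O(q^2K_j)$, and $\mathbb E\|D_J\|_1\lesssim q^2K_J$. All are always $O(m^2)$. Except with negligible probability, there are $\tilde O(qm)$ nonblank draws.

(c) For vectors $a_\omega$ determined by the labels, with $\|a_\omega\|^2\le s_\ell$,
$$\mathbb E\Big\|\sum_\omega e_{j,\ell}(\omega)a_\omega\Big\|^2\lesssim q^2(\Gamma/\Lambda)^{j-\ell}.$$

(d) Given the labels, each fixed $c$ satisfies $|\langle c,e_{j,\ell}\rangle|\lesssim\Gamma^{j-\ell}(\sqrt q\|c\|_2+\|c\|_\infty)$ with probability at least $1-2m^{-200}$.

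(e) Condition on the labels, all earlier draws, and which of them survive. Then a step holds a surviving draw of a given item with probability $\tilde O(q/T)$.

(f) The expected number of bad picks is at most $m^{-9}$.

From now on, outside Appendix A, let $q=\sqrt p/\Theta^3$. Thus $q\le\Theta^{-10}$. The following lemma is proved in Appendix B.

**Lemma 3.** There are a *plain plan* of rate $q$ and a *split plan* of rate $p$, whose matrices have entries of absolute value $\tilde O(\mathrm{OPT}(B))$, with the following properties. Let $V=\mathrm{OPT}(A)$ and $V_0=\mathrm{OPT}(B_0)$. Every $B_0$ with $V_0>0$ falls into exactly one of three cases $\mathsf M,\mathsf S,\mathsf P$. In case $\mathsf M$, $V_0\le\Theta^2\mathrm{MAT}(B_0)$. The rules given by Lemma 2 satisfy
$$\text{plain:}\quad\mathbb E\,z^\top Uz\ge\tfrac12q^2\,\mathbb E[V_01_{\mathsf P}]-\tilde O(q^2V/\Theta),$$
$$\text{split:}\quad\mathbb E\,z^\top Uz\ge\tfrac{\Theta}{5L}p^{3/2}\,\mathbb E[V_01_{\mathsf S}]-\tilde O(p^{3/2}V).$$
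If $p=1/m$, every fixed prefix of either transcript has expected welfare at least $-\tilde O(qV/\Theta^2)$.

### 4.3 Rounds

A *round* applies Lemma 1 once to the plain rule and $k=\lceil\Theta^{-7}p^{-1/2}\rceil$ times to the split rule. These copies all start from the first $m$ arrivals, but they use disjoint windows and separate coalitions. Since $kp\le q$, a round takes at most $8J\Lambda qm$ arrivals.

**Proposition 1.** Let $m<|N|\le2m+1$. A complete round has expected welfare at least
$$\frac{q^2}{200L^3}\mathrm{OPT}(N)-q^2\Theta^2\mathrm{MAT}(N).$$
If $p=1/m$, a round interrupted at a fixed time has expected welfare at least $-\tilde O(q\,\mathrm{OPT}(N)/\Theta)$.

*Proof.* The coins retain each pair of picks with probability $1/4$. By Lemmas 1 and 2(f), a copy therefore has expected welfare $\frac14\mathbb E\,z^\top Uz$, up to an error of $\tilde O(m^{-7}\mathrm{OPT}(N))$.

We have $q^2\le k\Theta p^{3/2}\le2q^2$. By Lemma 3, a complete round obtains at least
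$$\frac{q^2}{20L}\big(\mathbb EV_0-\Theta^2\mathrm{MAT}(N)\big)-\tilde O(q^2\mathrm{OPT}(N)/\Theta).$$
Also $\mathbb EV_0\ge\mathbb EV/L^2\ge\mathrm{OPT}(N)/(5L^2)$. For large $r$, the first claim follows. For the second, apply Lemma 3 to the completed copies and its prefix bound to the one interrupted copy. ∎

## 5 Known Number of Agents

### 5.1 Algorithmic Possibilities

**Theorem 1.** For known $n$, there is a randomized online coalition formation algorithm with competitive ratio $(\log n)^{-O(1)}$ under random arrival.

*Proof.* Let $m=\lfloor n/2\rfloor$. With probability $1/2$, run the algorithm of Fact 1, and otherwise run one round. For large $n$, the former obtains at least $\mathrm{MAT}(N)/4$, which covers the negative term in Proposition 1. The ratio is thus at least $q^2/(400L^3)$, and $q=\Theta^{-10}$ is a fixed power of $1/L$. ∎

### 5.2 Obstacles for Optimal Algorithms

**Theorem 2.** Under random arrival, every randomized algorithm has competitive ratio $O(\log\log n/\log n)$, even if it knows $n$.

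*Proof.* Let $g=\lceil n^{1/4}\rceil$. One agent is a *hub*. Every other agent independently receives a uniform group in $[g]$ and is a *friend* with probability $g/n$. The hub has weight $1$ to friends, agents in the same group have weight $0$, and all remaining weights are $-n$. There are about $g$ friends, so the balls-into-bins bound gives $\mathbb E\,\mathrm{OPT}=\Omega(\log n/\log\log n)$.

A partition has positive welfare only if the hub's partners are friends from one group. Before the hub arrives, friendship is independent of everything the algorithm has seen. Consider the event that some coalition of size at least two consists entirely of friends when the hub arrives. A union bound over the coalitions shows that this event contributes at most $2n(g/n)^2(g+2)=o(1)$ to the expected welfare.

Outside this event, the hub can usefully join at most one earlier agent. Its first partner fixes the group. In expectation, at most one friend from this group arrives after both of them. The expected welfare is therefore at most $4+o(1)$. ∎

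## 6 Unknown Number of Agents

### 6.1 Algorithmic Possibilities

As in the iterated doubling of Bullinger and Romen, we use phases of growing length. Their argument discards the unfinished phase, which is valid when that phase has nonnegative expected welfare. Our transcripts can pass through negative welfare, so we use many short rounds.

**Theorem 3.** For unknown $n$, there is a randomized online coalition formation algorithm with competitive ratio $n^{-1/2-o(1)}$ under random arrival.

*Proof.* Choose uniformly among the greedy algorithm, the algorithm of Fact 1, and the following procedure. Let $m_0$ be a large power of two. For $m=m_0,2m_0,\dots$, phase $m$ is active with probability $\min(1,m/m_0^2)$. An active phase runs $\lfloor1/(q\Lambda^2)\rfloor$ rounds within arrivals $m+1,\dots,2m$.

To analyze phase $m$, condition on the set of the first $\min(n,2m)$ agents and apply Proposition 1. The negative terms of all complete rounds sum to at most $\sum_m m^{-1/2}\mathrm{MAT}(N)\le\mathrm{MAT}(N)/8$. The matching algorithm covers this loss.

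Suppose $n\ge2m_0$, and let $m>n/4$ be the last complete phase. If active, its positive terms sum to at least $q\,\mathrm{OPT}(N)/\Lambda^3$. The next phase is at most twice as likely to be active. Its interrupted round loses at most $q\,\mathrm{OPT}(N)/(4\Lambda^3)$, because $r$ is large and $q$ and $1/\Lambda$ decrease with $m$. For large $n$, the ratio is thus at least $q/(6\Lambda^3)=n^{-1/2-o(1)}$.

If $m_0<n<2m_0$, the interrupted round loses at most $q\,\mathrm{OPT}(N)/m_0$ in expectation. The matching algorithm covers this too, since $\mathrm{MAT}(N)\ge\mathrm{OPT}(N)/n$ (Bullinger and Romen 2023). The greedy algorithm, whose ratio is $\Omega(1/n^2)$ by the same paper, makes the ratio positive for every $n$. ∎

### 6.2 Obstacles for Optimal Algorithms

Some polynomial loss is unavoidable. In the following games, a valuable coalition can be built only by accepting very negative welfare for a while.

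**Theorem 4.** Consider a randomized algorithm that does not know $n$ and has nonnegative expected welfare on every game. For every large integer $k$, there is a game with $k^3/2\le n\le k^3$ agents on which its ratio is $O(n^{-1/3}\log n)$.

*Proof.* Let $M=k^3$. Each of $M$ agents is independently *rare* with probability $1/k$, and *common* otherwise. Two rare agents have weight $-1$, and two common agents have weight $k^{-3}-k^{-2}$. A mixed pair is independently a *conflict* of weight $-M^2$ with probability $k^{-2}$, and otherwise has weight $1/k$.

A coalition containing a conflict has negative welfare. A conflict-free coalition with $x$ rare and $y$ common members has welfare
$$\frac{y^2}{k^3}-\Big(x-\frac yk\Big)^2+x+y(k^{-2}-k^{-3}).\tag{4}$$
Among the first $t\ge M/2$ agents, with high probability, there are between $k^2/4$ and $2k^2$ rare agents and at least $k^3/50$ common agents without conflicts. Taking $x=\lfloor k^2/50\rfloor$ and $y=kx$ shows that the expected optimum is $\Omega(k^3)$.

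Let $f_t$ be the algorithm's welfare after $t$ arrivals. By exchangeability, this is its output on the random game with $t$ agents. It suffices to prove
$$\sum_{t\le M}\mathbb Ef_t=O(Mk^2\log k),\tag{5}$$
since all terms are nonnegative and a ratio $c$ for $t\ge M/2$ makes the sum $\Omega(cMk^3)$.

Let $y_0=\lceil20k^2\ln k\rceil$. Except with probability $M^2e^{-y_0/k^2}\le k^{-14}$, every arriving rare agent conflicts with every existing coalition that has at least $y_0$ common members. The exception contributes at most $1$ to (5). The linear terms of (4) contribute $O(Mk^2)$.

Fix a coalition, and sum the two quadratic terms of (4) over the times at which it is conflict-free. Let $y^*$ be the last value of $y$ during these times. The first term sums to at most $(y^*)^2$, which is at most $2y_0y^*$ if $y^*\le2y_0$.

If $y^*>2y_0$, then $x$ stays fixed while $y$ takes every value from $y_0$ to $y^*$. The subtracted squares then sum to at least $(y^*)^3/(96k^2)\ge(y^*)^2$, so the coalition contributes nothing positive. Summing over coalitions gives at most $2y_0M$, proving (5). ∎

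## 7 Conclusion

The table summarizes the competitive ratios under random arrival.

| | Known $n$ | Unknown $n$ |
|---|---|---|
| Previous algorithm | $\Theta(1/n)$ | $\Theta(1/n)$ |
| New algorithm | $(\log n)^{-O(1)}$ | $n^{-1/2-o(1)}$ |
| Previous upper bound | constant | $1/3$ |
| New upper bound | $O(\log\log n/\log n)$ | $O(n^{-1/3}\log n)$ |

The optimal ratio is thus polylogarithmic for known $n$ and polynomial for unknown $n$. In particular, no general doubling transformation can lose only a constant factor.

We have not determined the exact exponent in either model, and the exponent in Theorem 1 is a very large constant. It also remains open whether deterministic algorithms can achieve these guarantees.

## Appendix A: Repairing a Plan

We prove Lemma 2. Here $q$ is the rate of an arbitrary plan. Fix $A$, write $\mathbb E_t$ for expectation given the labels, and put
$$Q=6Lq,\quad\gamma=1/J,\quad Q_j=(1+\gamma)^jQ\le3Q,$$
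$$N_j=\{v:t_v=j\},\quad\mathcal B_j=(B_j,\dots,B_{J+1}).$$

### A.1 The Construction

We build the transcript from back to front. Before layer $j$, we have a transcript $X^{j-1}$ on blocks $j-1,\dots,1$ with count vector $z_{j-1}$. We also have a *deficit* $D_{j-1}\ge0$, supported on levels below $j$. Initially, $X^0$ is empty and $D_0=0$.

**Step 1: replacements.** For each level $\ell<j$, let $\rho=\rho_{j,\ell}=\Lambda^{-2}\Gamma^{\ell-j}$, and let $D^{(0)}$ be the restriction of $D_{j-1}$ to $\Omega_\ell$. For $i=0,\dots,L-1$:

- draw $Z^{(i)}$ with independent Poisson coordinates of means $\rho D^{(i)}(\omega)$;
- let $M^{(i)}=\mathbb E_t[D^{(i)}\mid Z^{(i)}]$;
- let $D^{(i+1)}$ equal $M^{(i)}$ where $M^{(i)}>6q$, and $0$ elsewhere.

Put $M=\sum_i(M^{(i)}-D^{(i+1)})$, so that $0\le M\le Q$. Call $D^{(L)}$ the *leftover*, and let $Z_j$ collect all the samples $Z^{(i)}$ over all levels.

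Prepend block $j$. Given $Z_j$ and the labels, its replacement draws are independent and equal $\omega$ with probability $M(\omega)/T$. This is possible because $2mQ\le T$. Its base draws are fresh. On $\Omega_\ell$, define
$$e_{j,\ell}=Y_j+D^{(L)}-D^{(0)}=(Y_j-M)+\sum_i(M^{(i)}-D^{(i)}).\tag{6}$$

**Step 2: predictable draws.** For a step $\tau$ in block $i\le j$, let $\mathcal H^j_\tau$ be generated by the labels, $Z_i,\dots,Z_j$, and all draws preceding $\tau$ in blocks $j,\dots,1$, whether erased or not. In each old block, erase the draw $\omega$ at $\tau$ if
$$\mathbb P(X^{j-1}_\tau=\omega\mid\mathcal H^j_\tau)>Q_j/T.$$
Call the resulting transcript, including block $j$, $\tilde X^j$.

**Step 3: exposed agents.** Each step $\tau$ has a set $E_\tau$ of eligible agents, equal to $B_0$ when its block is created. Claim 3 below specifies a set $\Phi_\tau$ as a function of $(E_\tau,N_j,B_j,\tilde X^j_{<\tau})$. Remove $\Phi_\tau$ from $E_\tau$, and erase the draw at $\tau$ if its agent lies in $\Phi_\tau$. The result is $X^j$.

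Let $D_j$ be the count vector of the draws erased in this layer, plus the leftovers. The rule outputs $X^J$. By (6),
$$z_j+D_j=z_{j-1}+D_{j-1}+b_j+\sum_{\ell<j}e_{j,\ell}.$$
This gives the decomposition in Lemma 2 and property (a). On each level, $D_j$ always has mass at most $jm$.

The following hold by induction. The transcript $\tilde X^j$ depends only on the labelled game on $B_{j-1}$, and $X^j$ only on that on $B_j$. The sets $E_\tau,\Phi_\tau$ and the erasures before $\tau$ are $\mathcal H^j_\tau$-measurable. The agent of a surviving draw lies in $E_\tau$.

### A.2 Accuracy of the Replacements

**Claim 1.** Given the labels, for every $c$ and $0<\theta\le1/\|c\|_\infty$,
$$[\![\langle c,e_{j,\ell}\rangle-12L\theta q\|c\|_2^2]\!]\le\frac{5L}{\theta\rho_{j,\ell}}.\tag{7}$$
Moreover, the leftovers have negligible expected mass.

*Proof.* Fix $\ell$ and use induction on $j$. Let $\mu=1/(L^2\rho_{j,\ell})$. Call a random vector $D$ on $\Omega_\ell$ *regular* if
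$$[\![\langle c,D\rangle-3q\|c\|_1]\!]\le\mu\|c\|_\infty\quad\text{for all }c\ge0.$$

On $\Omega_\ell$, we have $D^{(0)}\le b_\ell+\sum_{\ell<i<j}e_{i,\ell}$. For $c\ge0$, the base draws satisfy $[\![\langle c,b_\ell\rangle-2q\|c\|_1]\!]\le\|c\|_\infty$. Apply (7) to the earlier layers with $\theta=1/(12LJ\|c\|_\infty)$. Since $1+120L^3/(\Gamma\rho_{j,\ell})\le\mu$, subadditivity shows that $D^{(0)}$ is regular. Regularity survives conditional expectation and decreasing coordinates. Hence all $M^{(i)}$ and $D^{(i)}$ are regular.

Fix $i$, and write $c^2$ for the coordinatewise square. The Poisson moment generating function gives
$$[\![\langle c,Z^{(i)}/\rho-D^{(i)}\rangle-\theta\langle c^2,D^{(i)}\rangle]\!]\le1/(\theta\rho).$$
Apply this to $-c$ and take the conditional expectation given $Z^{(i)}$ to obtain
$$[\![\langle c,M^{(i)}-Z^{(i)}/\rho\rangle-\theta\langle c^2,M^{(i)}\rangle]\!]\le1/(\theta\rho).$$
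Adding these bounds and using regularity with the vector $\theta c^2$ yields
$$[\![\langle c,M^{(i)}-D^{(i)}\rangle-6\theta q\|c\|_2^2]\!]\le4/(\theta\rho).$$
Also $[\![\langle c,Y_j-M\rangle-\theta Q\|c\|_2^2]\!]\le1/\theta$. Summing according to (6) proves (7).

Finally, let $F=\{\omega:M^{(i)}(\omega)>6q\}$, which is a function of $Z^{(i)}$. Regularity and (1) give
$$\mathbb E_t\|D^{(i+1)}\|_1=\mathbb E_t\langle1_F,D^{(i)}\rangle\le3q\,\mathbb E_t|F|+\mu H(Z^{(i)}\mid t).$$
The first term on the right is at most half the left side. By (2),
$$\mathbb E_t\|D^{(i+1)}\|_1\le(2/L)\,\mathbb E_t\|D^{(i)}\|_1+m^{-90}.$$
After $L$ iterations, the expected mass is negligible. ∎

Property (d) follows from (7), applied to $\pm c$ with $1/\theta=\sqrt q\|c\|_2+\|c\|_\infty$.

### A.3 Counting Erasures

Write $d_j=\mathbb E\|D_j\|_1$.

**Claim 2.** We have $\mathbb P(\tilde X^j_\tau=\omega\mid\mathcal H^j_\tau)\le Q_j/T$. Step 2 erases at most $d_{j-1}/(4\Lambda)$ draws in expectation, up to a negligible term.

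*Proof.* The first assertion holds by construction. For an old step $\tau$, let $\pi$ and $\pi'$ be the laws of $X^{j-1}_\tau$ given $\mathcal H^{j-1}_\tau$ and given $\mathcal H^j_\tau$. Block $j$ is conditionally independent of the earlier layers given $Z_j$ and the labels. So $\pi'$ is obtained from $\pi$ by also conditioning on $Z_j$. The chain rule for mutual information and (2) give
$$\sum_\tau\mathbb E\,\mathrm{KL}(\pi'\|\pi)\le H(Z_j\mid t)\le L^2\Lambda^{-2}d_{j-1}+m^{-90}.$$
An erased item has $\pi'(\omega)>(1+\gamma)\pi(\omega)$. In the expansion $\mathrm{KL}=\sum(\pi'\ln(\pi'/\pi)-\pi'+\pi)$, all terms are nonnegative, and such an item contributes at least $\gamma^2\pi'(\omega)/8$. The expected number of erasures is thus at most $8J^2H(Z_j\mid t)$. ∎

This also proves (e). Next, let $I_j$ list the erasures in Step 3 of layer $j-1$, the erasures in Step 2 of layer $j$, and the nonblank draws of block $j$, all with their positions. Then $\tilde X^j_{<\tau}$ is a function of $\tilde X^{j-1}_{<\tau}$ and $I_j$.

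Define $C_0=1$, $\lambda_0=0$, and
$$C'_j=(1+\gamma)C_{j-1},\quad\lambda'_j=\lambda_{j-1}+3JC_{j-1},\quad C_j=(1+\gamma)C'_j,\quad\lambda_j=(1+\gamma)\lambda'_j.$$
For $j\le J+1$, we have $C'_j\le16$ and $\lambda'_j=O(J^2)$.

**Claim 3.** The sets $\Phi_\tau$ can be chosen so that $\mathbb E|\Phi_\tau\cap E_\tau|\le(J+1)\lambda'_jH(I_j)$ and, after their removal, **every** random set $\Phi$ of agents satisfies
$$\mathbb E|\Phi\cap E_\tau|\le C_j\mathbb E|\Phi\cap N_j|+\lambda_jH(\Phi\mid O),\qquad O=(\mathcal B_j,\tilde X^j_{<\tau}).\tag{8}$$

*Proof.* We first show that, before the removal,
$$\mathbb E|\Phi\cap E_\tau|\le C'_j\mathbb E|\Phi\cap N_j|+\lambda'_j\big(H(\Phi\mid O)+H(I_j)\big).\tag{9}$$

Consider an old step. The transcript $\tilde X^{j-1}$ depends only on the labelled game on $B_{j-2}$. Given that game, $\mathcal B_j$, and $\tilde X^{j-1}_{<\tau}$, the labels on $B_j\setminus B_{j-2}$ are therefore independent and uniform on $\{j-1,j\}$. Since $(e^{\gamma/3}+e^{-(1+\gamma)\gamma/3})/2\le1$, inequality (1) gives
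$$\mathbb E|\Phi\cap N_{j-1}|\le(1+\gamma)\mathbb E|\Phi\cap N_j|+3J\,H(\Phi\mid\mathcal B_j,\tilde X^{j-1}_{<\tau}).$$
Substitute this into (8) for layer $j-1$, and use
$$H(\Phi\mid\mathcal B_{j-1},\tilde X^{j-1}_{<\tau})\le H(\Phi\mid\mathcal B_j,\tilde X^{j-1}_{<\tau})\le H(\Phi\mid O)+H(I_j).$$
This proves (9) for old steps. For a step in the new block, $E_\tau=N_0$. Compare $N_0$ with $N_j$ in the same way, conditioning on $\mathcal B_j$ and $N_0\cup N_j$. The prefix is a function of $I_j$, so (9) follows again.

Now choose $\Phi_\tau$ to maximize
$$\mathbb E|\Phi\cap E_\tau|-C_j\mathbb E|\Phi\cap N_j|-\lambda_jH(\Phi\mid O)$$
over all random sets. This objective is a convex function of the conditional law of $\Phi$ given $(E_\tau,N_j,O)$, so a deterministic function attains the maximum. The problem separates over the values of $O$. Each subproblem depends only on the game on $B_j$ and the prefix, so the maximizer has the form required in Step 3.

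Comparing with $\Phi=\emptyset$ and using (9) gives the bound on $\mathbb E|\Phi_\tau\cap E_\tau|$. For any $\Phi$, compare $\Phi_\tau$ with $\Phi_\tau\cup\Phi$. The first term increases by $\mathbb E|\Phi\cap(E_\tau\setminus\Phi_\tau)|$, and both subtracted terms are subadditive. Maximality gives (8). ∎

### A.4 Completing the Proof

There are at most $2JT$ steps, and $\Phi_\tau\cap E_\tau$ is $\mathcal H^j_\tau$-measurable. By Claims 2 and 3, Step 3 erases at most
$$2JT\cdot\frac{6Q}{T}\cdot(J+1)\lambda'_jH(I_j)\le L^6qH(I_j)$$
draws in expectation. The factor $q$ is what makes the repair converge. By (2), $H(I_j)\le L(3d_{j-1}+2qK_j)$, up to a negligible term. Since $q\le\Lambda^{-2}$,
$$d_j\le\frac{d_{j-1}}{2\Lambda}+3L^7q^2K_j,\qquad\text{and hence}\qquad d_j\le6L^7q^2K_j.$$
The expectation bounds in (b) follow because $\mathbb E\|Y_j\|_1\le d_{j-1}$ and $\mathbb E\|e_{j,\ell}\|_1\le2d_{j-1}$. The bound on the number of draws follows from a Chernoff bound for each block at its creation.

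For (c), conditional expectation minimizes the squared error, so
$$\mathbb E\Big\|\sum_\omega(M^{(i)}-D^{(i)})(\omega)a_\omega\Big\|^2\le\mathbb E\Big\|\sum_\omega(Z^{(i)}/\rho-D^{(i)})(\omega)a_\omega\Big\|^2\le\frac{s_\ell d_{j-1}}\rho.$$
The term $Y_j-M$ contributes at most $s_\ell d_{j-1}$. Now use (6) and $K_js_\ell=\Lambda^{1+\ell-j}$.

For (f), the proof of (9) also applies to $j=J+1$, with $\tilde X^{J+1}=X^J$ and with $I_{J+1}$ listing the last erasures. Let $F$ be the set of agents whose pick at $\tau$ would be bad, and let $\beta$ be the probability of a bad pick at $\tau$. The prefix determines $F$, so $H(F\mid O)=0$. The definition of badness gives $\mathbb E|F\cap N_{J+1}|\le m\beta$. Therefore
$$\beta\le\frac{6Q}T\mathbb E|F\cap E_\tau|\le\frac{6Q}T\big(16m\beta+\lambda'_{J+1}H(I_{J+1})\big).$$
Since $96Qm/T\le1/2$, summing over $\tau$ bounds the expected number of bad picks by $\tilde O(K_J)\le m^{-9}$. ∎

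## Appendix B: The Welfare of the Two Plans

We prove Lemma 3. All matrices below have entries of absolute value $\tilde O(V)$. By Lemma 2(b), omitting $D_J$ changes their expected quadratic forms by $\tilde O(m^{-8}V)$. We omit it whenever we use the decomposition of $z$.

### B.1 Levels and Cases

Fix $B_0$ with $V_0>0$ and an optimal partition of it. Let $W(u,v)=w(u,v)$ for distinct members of a common coalition, and $0$ otherwise. Then $1^\top W1=V_0$, and $1_H^\top W1_H\le V_0$ for every set $H$. Splitting the coalitions by signs $x\in\{\pm1\}^{B_0}$ gives welfare $(V_0+x^\top Wx)/2$. Hence $x^\top Wx\le V_0$, and Fact 2 gives $y$ with $\mathrm{Diag}(y)\succeq W$ and $\sum_vy_v\lesssim V_0$.

To *rank* by a nonnegative function with sum $S$, sort the agents in decreasing order and let level $\ell$ consist of the positions in $(K_{\ell+1},K_\ell]$. On this level, the function is at most $Ss_\ell$. Write $s_v=s_\ell$ for its members, and note that $\sum_vs_v\le J\Lambda$.

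Rank by $y$ to obtain the *primary levels*. Raise $y$ to the constant value $y_\ell=Ss_\ell$ on level $\ell$. We still have $\sum_vy_v\lesssim V_0$, and there are vectors $a_v$ with
$$W=\mathrm{Diag}(y)-\mathrm{Gram}(a),\qquad\|a_v\|^2=y_v.$$
For the eigenvalues $\lambda_i$ of the Gram matrix of primary level $\ell$, put
$$\Psi_\ell=\sum_i\min(\lambda_i/p,\ \lambda_i^2/y_\ell).$$

Case $\mathsf M$ holds if $\mathrm{MAT}(B_0)\ge V_0/\Theta^2$. Otherwise, case $\mathsf S$ holds if some $\Psi_\ell\ge\Theta V_0/\sqrt p$. If neither condition holds, we decompose $W$ as follows.

For $\ell\ge\ell'$, split the $(\ell,\ell')$ block of $\mathrm{Gram}(a)$ into the part with singular values above $y_\ell/p$ and the rest. Treat the opposite block by transposition. The singular values of the block satisfy $\sigma_{2i-1}\le\sqrt{\lambda_i\lambda'_i}\le\max(\lambda_i,\lambda'_i)$, where $\lambda_i,\lambda'_i$ are the decreasingly ordered eigenvalues for the two levels. Thus
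$$\sum_i\min(\sigma_i/p,\ \sigma_i^2/y_\ell)\le2(\Psi_\ell+\Psi_{\ell'}).$$
Negating the two parts and deleting their diagonals gives $W=W_1+W'$.

Concatenating the singular value factorizations, with extra coordinates for the diagonal, gives $W_1(u,v)=\langle\beta_u,\beta'_v\rangle$. Put
$$n_v=\|\beta_v\|^2+\|\beta'_v\|^2,\qquad g_v=\sum_u\frac{W'(u,v)^2}{\max(y_u,y_v)}.$$
The bound on the singular values yields
$$\sum_vn_v\lesssim\Theta\sqrt p\,V_0,\qquad\sum_vg_v\lesssim\frac{\Theta V_0}{\sqrt p}=\frac{V_0}{q\Theta^2}.$$
Let $c_v$ be the weight of the edge at $v$ in a greedy matching of the positive edges by decreasing weight, and let $c_v=0$ if $v$ is unmatched. Then $W(u,v)\le c_u+c_v$ and $\sum_vc_v\le V_0/\Theta^2$.

Rank by the sum of the functions $y,n,g,c$, each normalized to total $1$ unless it vanishes. This gives the *refined levels*. With respect to them, $y_v\lesssim V_0s_v$, $n_v\lesssim\Theta\sqrt p\,V_0s_v$, and, for large $r$,
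$$W'(u,v)\le\frac{V_0}\Theta\max(s_u,s_v),\qquad\sum_u\frac{W'(u,v)^2}{\max(s_u,s_v)}\lesssim\frac{V_0^2s_v}{q\Theta^2}.\tag{10}$$

Case $\mathsf S$ also holds if $p=1/m$ and some refined level $H$ has $1_H^\top W1_H\le-\Theta V_0/\sqrt p$. All remaining sets are in case $\mathsf P$. The split plan is empty outside case $\mathsf S$, and the plain plan is empty outside case $\mathsf P$.

### B.2 The Split Plan

Use the levelling that witnesses case $\mathsf S$, and call the witnessing level $H$. Each base draw selects each agent of its level with probability $p/T$, independently of the other draws. The selected agent also receives a sign. The coalition name consists of its optimal coalition and this sign.

Outside $H$, the signs are independent and uniform. Let $z^\circ$ and $x$ be the unsigned and signed count vectors of the base draws. Their welfare is $((z^\circ)^\top Wz^\circ+x^\top Wx)/2$. The first term has expectation at least $p^2V_0(1-J/T)\ge0$. Only $H$ contributes to the expectation of the second.

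**A refined witness.** Alternate the signs on $H$, starting with a uniform sign. If $\kappa$ is the number of nonblank draws on $H$, then
$$\mathbb E\,x^\top Wx=-\frac{1_H^\top W1_H}{|H|^2}\,\mathbb E\big[2\lfloor\kappa/2\rfloor\big]\ge\frac{\Theta p^{3/2}V_0}3.$$
Here we used $p|H|\le1$, which implies $\mathbb P(\kappa\ge2)\ge(p|H|)^2/6$.

**A primary witness.** Let $\hat a_v=a_v/\|a_v\|$, and let $d$ be the signed sum of these unit vectors over the draws on $H$ so far. When $v$ is drawn, choose its sign with mean $-\langle\hat a_v,d\rangle/L$, clipped to $[-1,1]$.

We recall why clipping is unlikely. Fix the sequence of drawn agents. By induction, for every vector $\theta$,
$$\mathbb E\big[e^{\langle\theta,d\rangle}1_{\text{no clipping so far}}\big]\le e^{L\|\theta\|^2/2}.$$
Indeed, by Hoeffding's lemma, one step costs a factor $e^{\langle\theta,\hat a_v\rangle^2/2}$. It also replaces $\theta$ by $\theta-\langle\theta,\hat a_v\rangle\hat a_v/L$, which lowers $\|\theta\|^2$ by at least $\langle\theta,\hat a_v\rangle^2/L$. So $|\langle\hat a_v,d\rangle|\le L$ for all $v$ and all times, except with probability $2mTe^{-L/2}$.

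Take a unit eigenvector of $\sum_{v\in H}\hat a_v\hat a_v^\top$ with eigenvalue $\xi$. Let $S_\tau$ be the second moment of $d$ in this direction after $\tau$ steps. Up to negligible errors,
$$S_{\tau+1}=S_\tau+\frac{p\xi}T\Big(1-\frac{2S_\tau}L\Big).$$
With $h=2p\xi/L$, this gives
$$p\xi-S_T=\frac L2\big(h-1+(1-h/T)^T\big)\ge\frac L8\min(h,h^2)\ge\frac{\min(p\xi,p^2\xi^2)}{2L}.$$
The first inequality uses $(1-h/T)^T\ge\max(0,1-h/2)^2$. The eigenvalues $\xi$ sum to $|H|$, and $\mathbb Ex_v^2\ge p-p^2$. On $H$, the form $x^\top Wx$ equals $y_\ell(\|x\|^2-\|d\|^2)$. Therefore
$$\mathbb E\,x^\top Wx\ge\frac{p^2\Psi_\ell}{2L}-\tilde O(p^2V_0).$$

With either witness, the base draws have expected welfare at least $\Theta p^{3/2}V_0/(5L)$.

**The effect of the repair.** For an item $\omega$ with agent $v$, let $a_\omega$ be a copy of $a_v$, using orthogonal spaces for the two signs. Define
$$\|\zeta\|_*^2=\sum_\omega y_\omega\zeta_\omega^2+\Big\|\sum_\omega\zeta_\omega a_\omega\Big\|^2.$$
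Then $|\zeta^\top U\zeta'|\le\|\zeta\|_*\|\zeta'\|_*$.

We have $\|\sum_va_v\|^2\le\sum_vy_v$ and $\mathbb E\,x^\top Wx\ge0$. Hence both $\mathbb E\|\sum_vz^\circ_va_v\|^2$ and $\mathbb E\|\sum_vx_va_v\|^2$ are $\tilde O(pV)$, and so $\mathbb E\|\sum_jb_j\|_*^2\lesssim pV$. Lemma 2(c) gives $\mathbb E\|e_{j,\ell}\|_*^2\lesssim p^2V$. By Cauchy–Schwarz, the repair costs $\tilde O(p^{3/2}V)$, as claimed.

### B.3 The Plain Plan

Use the refined levels, and name each agent by its optimal coalition, so that $U=W$. Each base draw selects each agent of its level with probability $q/T$, independently of the other draws. The base draws have expected welfare at least $q^2V_0(1-J/T)\ge q^2V_0/2$.

Write $W'=W_2+W_3$, where $W_3$ consists of the entries below $-V_0\max(s_u,s_v)/\Theta$. We show that the repair costs $\tilde O(q^2V/\Theta)$ in each of $W_1,W_2,W_3$.

For $W_1$ and $W_2$, expand the quadratic form. By Lemma 2(a), the expected change is a sum of $\tilde O(1)$ terms $\mathbb E\,e_{j,\ell}^\top W_i\zeta$. In each, $\zeta$ is either a centered base vector $b_{\ell'}-\mathbb E_tb_{\ell'}$ with $\ell'<j$, or an error $e_{j',\ell'}$ with $j'\le j$. In particular, both vectors are supported on levels below $j$.

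**The matrix $W_1$.** A centered base vector $\zeta$ satisfies $\mathbb E_t\|\sum_v\zeta_v\beta'_v\|^2\le q\sum_v\|\beta'_v\|^2$. Together with Lemma 2(c) and Cauchy–Schwarz, this bounds each term by
$$\tilde O(q^{3/2}\Theta\sqrt p\,V)=\tilde O(q^{5/2}\Theta^4V)\le\tilde O(q^2V/\Theta).$$

**The matrix $W_2$.** First suppose that $\zeta$ is a centered base vector, or an error with $j'-\ell'\le\alpha$. In the latter case, $\Gamma^{j'-\ell'}\le\Lambda$. By (10), the row $c$ of $W_2$ at an agent below level $j$, restricted to such agents, satisfies
$$\sqrt q\|c\|_2+\|c\|_\infty\lesssim Vs_j/\Theta.$$
Apply Bernstein's inequality or Lemma 2(d), followed by a union bound. Except with probability $m^{-190}$, all these rows have $|\langle c,\zeta\rangle|\lesssim Vs_j/\Theta$. By Lemma 2(b), the term is $\tilde O(q^2K_j\cdot Vs_j/\Theta)=\tilde O(q^2V/\Theta)$.

Now suppose that $j'-\ell'>\alpha$. Write $W_2=R+R^\top$, where $R$ keeps the entries with $u$ ranked before $v$. Let $\eta=V/(\Theta\sqrt q)$, and let $\delta_u$ be orthonormal vectors. Then
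$$R(u,v)=\Big\langle\sqrt{\eta s_u}\,\delta_u,\ \sum_{u'}\frac{R(u',v)}{\sqrt{\eta s_{u'}}}\,\delta_{u'}\Big\rangle.$$
By (10), the two vectors have squared norms $\tilde O(\eta s_u)$ and $\tilde O(\eta s_v)$. Since $(\Gamma/\Lambda)^\alpha\le\Lambda p$, Lemma 2(c) bounds the term by
$$\tilde O(\eta q^2\sqrt p)=\tilde O(q^{5/2}\Theta^2V)\le\tilde O(q^2V/\Theta).$$

**The matrix $W_3$.** Its entries are nonpositive, so erasing base draws can only help. Any loss comes from pairs that contain a replacement draw. Such a pair consists of a replacement draw together with either a later surviving draw or an earlier base draw.

Fix a replacement draw of $v$ in block $j$. By Lemma 2(e) and (a), the expected number of such partner draws of any agent $u$ is $\tilde O(q)$. By (10),
$$\sum_u|W_3(u,v)|\lesssim Vs_j/(q\Theta).$$
The total loss is thus $\tilde O\big(\sum_jq^2K_j\cdot q\cdot Vs_j/(q\Theta)\big)=\tilde O(q^2V/\Theta)$.

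### B.4 Prefixes

Let $p=1/m$, so that $q^2m=\Theta^{-6}$.

For the split rule, the welfare of a prefix is at least $-\big(\sum\sqrt{y_v}\big)^2$, where the sum runs over all surviving draws. By Lemma 2(e), this square has expectation $\tilde O(pV+p^2mV)=\tilde O(pV)$. This suffices because $p\le q/\Theta^2$.

For the plain rule, write the count vector of the prefix as $b'+\varepsilon$, where $b'$ counts its base draws before erasure. Use $\|\cdot\|_*$ with a single sign. In case $\mathsf P$, every refined level $H$ satisfies
$$\Big\|\sum_{v\in H}a_v\Big\|^2=\sum_{v\in H}y_v-1_H^\top W1_H\lesssim\frac{V}{q\Theta^2}.$$
The mean of $b'$ is a combination of the indicator vectors of the levels, with coefficients in $[0,q]$. Consequently,
$$\mathbb E\,b'^\top Wb'\ge-\tilde O(qV/\Theta^2),\qquad\mathbb E\|b'\|_*^2\lesssim qV.$$

Let $\kappa_j$ count the replacement draws in block $j$ and the erasures in layer $j$. Lemma 2(b) gives $\mathbb E\kappa_j^2\lesssim qm\cdot q^2K_j$. All these draws have $y_v\lesssim Vs_j$, so
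$$\mathbb E\|\varepsilon\|_*^2\lesssim q^3mV=qV/\Theta^6.$$
By Cauchy–Schwarz, $\varepsilon$ changes the expected welfare by $\tilde O(qV/\Theta^3)$. This proves the prefix bound and completes the proof of Lemma 3. ∎
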